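\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Descent of Metaplectic Theta Functions and Generalized Shalika Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Friedberg and Ginzburg integrated a cusp form on a cover of $GL_2$ against an Eisenstein series on the $n$-fold cover of $GL_{2r}$ induced from a theta representation. They proved that the integral is Eulerian when $(r,n)=(2,3)$, and conjectured that this holds whenever $n=r+1$. We study the integral with $GL_m$ in place of $GL_2$. For $n=r+1$ we show that it represents the convolution of the cusp form with a theta function on $GL_{m+1}$. It is zero if $r<m$, it represents the standard $L$-function if $r=m$, and it is not Eulerian if $r>m$. Thus their theorem extends to all ranks, while the conjectured Euler product for $GL_2$ fails for every $r\geq3$. We prove the other parts of their conjecture, and also their conjecture on the descent of theta representations, the latter in all ranks.
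\end{abstract}

\noindent
MSC2020 Subject Classification: Primary 11F70; Secondary 11F27, 11F55, 11F66

\section{Introduction}

This paper concerns a family of global integrals on metaplectic groups introduced by Friedberg and Ginzburg \cite{FG}. We extend their Eulerian integral from $GL_2$ to $GL_m$, and we settle, over number fields, the two conjectures that they made about the family. We first recall the construction.

Let $n\geq2$, let $F$ be a number field containing the $2n$-th roots of unity, and let $\psi$ be a nontrivial character of $F\bs\A$. Write $\tG_d$ for an $n$-fold cover of $GL_d$ and $\Theta_d$ for its theta representation, as in Kazhdan and Patterson \cite{KP}. Given $m,r\geq2$, let $E(g,s,f_s)$ be the Eisenstein series on $\tG_{mr}(\A)$ induced from $\Theta_{mr-1}$.

Divide the matrices of $GL_{mr}$ into $m\times m$ blocks. Let $U=U_m$ be the group of block upper triangular unipotent matrices, with the character $\psi_U(u)=\psi(\sum_j\operatorname{tr}u_{j,j+1})$. This character is fixed by $\Delta(g)=\diag(g,\dots,g)$ for $g\in GL_m$. If $\phi$ is an automorphic form on $\tG_{mr}(\A)$, then
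$$\DD_m\phi(g)=\int_{U(F)\bs U(\A)}\phi(u\Delta(g))\,\overline{\psi_U}(u)\,du$$
is a function on the cover $\tH_m$ of $GL_m$ obtained by pulling back $\tG_{mr}$ along $\Delta$. Let $\pi$ be an irreducible anti-genuine cuspidal representation of $\tH_m(\A)$. As in \cite{FG}, we take it to be trivial on the group $Z^n(\A)$ of scalar $n$-th powers. For $\varphi$ in $\pi$, put
\begin{equation}\label{integral}
I(\varphi,s,f_s)=\int_{Z^n(\A)GL_m(F)\bs GL_m(\A)}\varphi(g)\,\DD_mE(g,s,f_s)\,dg.
\end{equation}

The integral of \cite{FG} is the case $m=2$. The main theorem there states that for $r=2$ and $n=3$ it is Eulerian and represents the standard $L$-function of $\pi$. Conjecture~1 of \cite{FG} predicts, for $m=2$ and all $r$, that the integral
\begin{itemize}
\item[(i)] vanishes if $n<r+1$;
\item[(ii)] is Eulerian and represents the standard $L$-function if $n=r+1$;
\item[(iii)] is not Eulerian if $n>r+1$, and then has no singularity in $\re(s)>1/2$ other than a possible simple pole at $s=\frac{n+1}{2n}$.
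\end{itemize}
Conjecture~2 of \cite{FG} predicts that for $n=r+1$ the map $\DD_2$ carries $\Theta_{2r}$ onto the theta representation of $\tH_2$.

Whittaker models on these groups are not unique, so the word Eulerian is meant in the sense of Piatetski-Shapiro and Rallis \cite{PSR}: the integral is the product of an integral $I_S$ over a finite set of places $S$ and an Euler product over the remaining places. The precise definition is in Section~\ref{unfolding}. Our main result is the following.

\begin{theorem}\label{main}
Let $m,r\geq2$ and $n=r+1$, and put $z=mr(ns-\frac{n-1}{2})$. The integral \eqref{integral} is holomorphic for $\re(s)\geq1/2$. The Dirichlet series that it represents, multiplied by $\zeta^S(z)$, is the Rankin-Selberg convolution of $\varphi$ with a theta function on an $n$-fold cover of $GL_{m+1}$. Moreover, for every $\pi$:\\
{\bf 1)} If $r<m$, the integral vanishes identically.\\
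{\bf 2)} If $r=m$, the integral is not identically zero, and
$$I(\varphi,s,f_s)=I_S(\varphi,s,f_s)\,\frac{L^S(s_1,\pi)}{\zeta^S(z)},\qquad s_1=m(m+1)\bigl(s-\tfrac12\bigr)+\tfrac12 .$$
{\bf 3)} If $r>m$, the integral is not Eulerian.
\end{theorem}

For $m=r=2$ we have $s_1=6s-5/2$ and $z=12s-4$, and Part~2 is Theorem~4 of \cite{FG}. Part~3 shows that (ii) is false for every $r\geq3$. The predictions (i) and (iii) are true.

\begin{theorem}\label{other}
Let $m,r,n\geq2$.\\
{\bf 1)} If $n<r+1$, the integral \eqref{integral} vanishes identically.\\
{\bf 2)} The integral is meromorphic in $s$. In $\re(s)\geq1/2$ it is holomorphic except for a possible simple pole at $s=\frac{n+1}{2n}$.\\
{\bf 3)} If $m=2$ and $n>r+1$, the integral is not Eulerian for any $\pi$.
\end{theorem}

Thus for $m=2$ the integral is nonzero exactly when $n>r$, and among these cases only $(r,n)=(2,3)$ is Eulerian. For $m\geq3$ and $n>r+1$ we prove only the statement about poles. Theorem~\ref{main} rests on a descent theorem, whose case $m=2$ is Conjecture~2 of \cite{FG}.

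\begin{theorem}\label{descent}
Let $m\geq1$, $r\geq2$ and $n=r+1$. Then $\tH_m$ is opposite to an $n$-fold Kazhdan-Patterson cover. Let $\overline\Theta_m$ be the complex conjugate of the theta representation of that cover. On $K$-finite vectors, $\DD_m$ maps $\Theta_{mr}$ onto $\overline\Theta_m$, and each irreducible summand onto an irreducible summand.
\end{theorem}

To analyze the integral on $GL_m$ we use the descent to $GL_{m+1}$. This explains the three cases of Theorem~\ref{main}. The convolution that Bump and Hoffstein \cite{BH} proposed for the standard $L$-function uses the theta function on the $n$-fold cover of $GL_n$, and our construction produces this function only when $n=m+1$. In that case we appeal to the unramified identity of Bump and Friedberg \cite{BF} and Ginzburg \cite{Gi}, whose work already gives the continuation of $L^S(s,\pi)$.

We also use Cai's results on the Fourier coefficients of $\Theta_d$ \cite{Cai}, the theory of Bernstein and Zelevinsky \cite{BZ}, and the root exchange method of Ginzburg, Rallis and Soudry \cite{GRS}, which was applied to theta representations in \cite{Cai,FG2}. For $n=2$ the poles of the Eisenstein series were found by Bump and Ginzburg \cite{BG} and Takeda \cite{Ta}.

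Section~\ref{notation} fixes notation and collects properties of theta representations. In Section~\ref{theintegral} we locate the poles of the integral, and in Section~\ref{unfolding} we unfold it to a Dirichlet series. Theorem~\ref{descent} is proved in Section~\ref{thedescent}. The series is studied in Section~\ref{critical} for $n=r+1$ and in Section~\ref{noncritical} for the other values of $n$.

\section{Notation}\label{notation}

Put $\kappa=\frac{n-1}{2n}$ and fix $c\in\mathbb Z/n\mathbb Z$. The group $\tG_d$ is the $c$-twisted cover of \cite{KP}, realized with the block-compatible cocycle $\beta_d^{(c)}$ of \cite{BLS}. In terms of the $n$-th order Hilbert symbol, diagonal matrices have the commutator
\begin{equation}\label{commutator}
[t,t']=(\det t,\det t')^{2c+1}\prod_i(t_i,t_i')^{-1},
\end{equation}
and elements $g,g'$ of different diagonal blocks have the commutator $(\det g,\det g')^{2c+1}$.

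Let $B_d=T_dN_d$ be the upper triangular Borel subgroup, $\delta$ its modular character, and $Z$ the group of scalars. Let $P_d$ be the group of matrices with last row $(0,\dots,0,1)$, and $C_d$ its unipotent radical. We call $\psi(u_{d-1,d})$ the standard character of $C_d$. Let $K=\prod K_v$ be the standard maximal compact subgroup. The cover splits over $GL_d(F)$, over unipotent subgroups, over the group $T_d^n$ of $n$-th powers, and over $K_v$ for $v\nmid n$. We omit these splittings from the notation. At a finite place $v$, the symbols $\pp,\varpi,q$ have their usual meaning, and $\A^v$ denotes the adeles away from $v$.

Automorphic forms are smooth and of uniform moderate growth, but need not be $K$-finite. Right translates are written $g\phi$ and constant terms $\phi_Q$. For a unipotent group $V$ with a character $\psi_V$, put
$$\phi^V(g)=\int_{V(F)\bs V(\A)}\phi(ug)\,\overline{\psi_V}(u)\,du.$$
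The Whittaker coefficient is written $W_\phi$; for forms in $\pi$ it is taken with the opposite character. The semi-Whittaker coefficient of type $(d_1,\dots,d_k)$ is the coefficient along $N_d$ for the character that is the standard generic one on each block $N_{d_i}$ and is trivial on the other root subgroups.

Jacquet modules are unnormalized. If $\sigma$ is a smooth representation of $\tilde P_d(F_v)$, let $\Phi\sigma$ be its Jacquet module for the standard character of $C_d$. This is a representation of $\tilde P_{d-1}(F_v)$. Let
$$\sigma^{[j]}=|\det|^{-j\kappa}\otimes(\Phi^{j-1}\sigma)_{C_{d-j+1}},$$
a representation of $\tG_{d-j}(F_v)$. The corresponding Fourier coefficients of an automorphic form are written $\Phi\phi$ and $\phi^{[j]}$, with $\phi^{[0]}=\phi$. The image of a vector $u$ in the Whittaker Jacquet module is written $[u]$.

Throughout, $S$ is a finite set of places containing the archimedean ones, those dividing $n$, and those at which $\psi$ ramifies, such that $\OO_S$ is principal. An unramified abelian extension of $F$ that splits at $S$ is then trivial, so
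\begin{equation}\label{cft}
\OO_S^\times\cap F_S^{\times j}=\OO_S^{\times j}\qquad\text{for } j\mid n.
\end{equation}
We use finitely many nonzero linear maps on spaces of theta functions, and we take $S$ so large that they are nonzero on $K^S$-fixed vectors.

We let $\Theta_d$ be the sum of the residual representations of \cite[\S II.1]{KP} whose exceptional character equals $\delta^{1/2n}$ on $T_d^n(\A)$. It has one irreducible summand for each genuine automorphic character of the center that is trivial on $Z^n(\A)$. Its subspace of $K^S$-fixed vectors is $\Theta_d^S$. By a \emph{twist} we mean multiplication by $\eta\circ\det$, where $\eta$ is an idele class character with $\eta^n=1$. Twists preserve $\Theta_d$.

Let $\sigma$ be a local constituent of $\Theta_d$ at a finite place $v\nmid n$. We use the following known facts.
\begin{itemize}
\item[(E1)] For each standard parabolic subgroup $Q=MN_Q$, the $n$-th powers of central elements of $M$ act on $\sigma_{N_Q}$ by $\delta^\kappa$. This follows from \cite[Theorem I.2.9]{KP}, which implies that $\sigma_{N_Q}$ is irreducible.
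\item[(E2)] The semi-Whittaker Jacquet modules of $\sigma$ with some $d_i>n$ are zero. In particular $\Phi^n\sigma=0$. If all $d_i\leq n$, the global semi-Whittaker coefficient is nonzero on $\Theta_d$. See \cite[Theorem 1.1]{Cai} and its local version.
\item[(E3)] Let $u\neq0$ be a spherical vector of $\sigma$. For $\lambda\in\mathbb Z^d$, the vector $[\varpi^\lambda u]$ is nonzero if and only if $\lambda$ is dominant and the residues $\lambda_i+d-i \bmod n$ are distinct. Such nonzero vectors are linearly independent if their sets of residues are different and their sums $|\lambda|=\sum\lambda_i$ are equal. For dominant $\lambda$ one has $[\varpi^{n\lambda}u]=\delta^\kappa(\varpi^{n\lambda})[u]$. This is contained in the description of the Whittaker functionals of $\sigma$ in \cite[Theorems I.3.5 and I.4.2]{KP}; see also \cite[\S3]{Gao}.
\end{itemize}
Property (E1) and the vanishing in (E2) pass from a smooth representation $\sigma$ to $\sigma^{[j]}$. We also need three lemmas.

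\begin{lemma}\label{irreducible}
A nonzero submodule of the $K$-finite vectors of $\Theta_d^S$ that is stable under the twists unramified outside $S$ contains all these vectors.
\end{lemma}

\begin{proof}
The center of $\tG_d$ consists of the scalar $(n/e)$-th powers, where $e=\gcd(n,d-1+2cd)$. The summands of $\Theta_d^S$ are irreducible over $F_S$ and have distinct central characters. The ratio of two of these is a character of $F_S^{\times n/e}$, of order dividing $e$, that is trivial on $\OO_S^{\times n/e}$. By \eqref{cft} it extends to a character $\eta$ of $F_S^\times/\OO_S^\times F_S^{\times n}$. Twisting by $\eta$ multiplies central characters by $\eta^d$, and $d$ is prime to $e$. So the twists permute the summands transitively.
\end{proof}

\begin{lemma}\label{recognize}
Let $\phi$ be a smooth genuine function of uniform moderate growth on $Z^n(\A)GL_d(F)\bs\tG_d(\A)$, and let $\sigma_v$ be the representation of $\tG_d(F_v)$ that it generates. If $T_d^n(F_v)$ acts on $(\sigma_v)_{N_d}$ by $\delta^\kappa$ for almost all $v$, then $\phi\in\Theta_d$.
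\end{lemma}

\begin{proof}
We may assume that $\phi$ is $K$-finite. In a smooth representation of a Levi subgroup, a nonzero spherical vector has nonzero image in the Jacquet module along the Borel subgroup, because the module it generates has an irreducible spherical quotient. By the Iwasawa decomposition, $(\sigma_v)_{N_Q}$ is generated by a spherical vector for almost all $v$. It follows that $\sigma_v$ satisfies (E1). By weak approximation, $\phi_Q$ transforms by $\delta^\kappa$ under the $n$-th powers of the adelic center of $M$.

Suppose that $\phi$ has a nonzero cuspidal component along some $Q\neq B_d$. Restriction to a block of size $a\geq2$ then gives a cuspidal representation $\tau$ of $\tG_a(\A)$, trivial on $Z^n(\A)$, with the Satake parameters of $\Theta_a$ almost everywhere. No such $\tau$ exists. This is part of \cite[Theorem 1]{FG2}, and the following argument covers every $c$. Extend a form in $\tau$ to the Levi subgroup $GL_a\times GL_1$ of $GL_{a+1}$ by making it left invariant under $Z(F)Z^n(\A)$, right invariant under $Z\cap K^S$, and zero off the resulting open subgroup. This is consistent by \eqref{cft}, and gives a cusp form. By the Gindikin-Karpelevich formula \cite[\S I.2]{KP}, the intertwining operator on the induced space is
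$$\frac{\zeta^S(z-a)}{\zeta^S(z)}\prod_{v\in S}M_v(z),$$
in a coordinate $z$ for which the unitary axis is $\re(z)=(a+1)/2$. The local operators are nonzero at $z=a+1$, so there is a pole there. But a maximal parabolic subgroup that is not self-associate gives no pole to the right of the unitary axis \cite[IV.3.12]{MW}.

Thus $\phi$ is concentrated on $B_d$. Functions concentrated on $B_d$ are determined by their constant terms along $B_d$ \cite[I.3.7]{MW}. Since $\phi_{B_d}$ transforms by $\delta^\kappa$ and $\kappa<1/2$, the function $\phi$ is an automorphic form and is square integrable \cite[I.4.11]{MW}. We may therefore assume that it generates an irreducible representation. Its constant term then lies in a principal series that has a unique irreducible subrepresentation, which consists of the constant terms of a summand of $\Theta_d$ \cite[\S\S I.2, II.1]{KP}.
\end{proof}

In particular $\theta^{[j]}\in\Theta_{d-j}$ for $\theta\in\Theta_d$. Likewise, a constant term of $\theta$, restricted to one block and divided by $\delta_Q^\kappa$, is a theta function on that block. By (E2) and Lemma~\ref{irreducible}, these maps are onto on $K$-finite, $K^S$-fixed vectors, provided $j\leq n$.

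\begin{lemma}\label{localglobal}
Let $\phi$ be an automorphic form on a cover of $GL_d(\A)$, and let $\sigma$ be the representation that it generates at a finite place $v$. If $[\phi]\neq0$ in the Whittaker Jacquet module of $\sigma$, then $W_\phi(g)\neq0$ for some $g$ with $g_v=1$.
\end{lemma}

\begin{proof}
As a representation of $\tilde P_d(F_v)$, $\sigma$ contains the representation compactly induced from its Whittaker Jacquet module \cite[\S5]{BZ}. Choose $\phi'\neq0$ in this subspace such that $[p\phi']\in\mathbb C[\phi]$ for all $p\in\tilde P_d(F_v)$. By weak approximation, $\phi'(g)\neq0$ for some $g$ with $g_v=1$. The subspace has zero image in $\sigma^{[j]}$ for $1\leq j<d$. Hence, just as for a cusp form, $\phi'(g)=\sum_\gamma W_{\phi'}(\gamma g)$, summed over $N_d(F)\bs P_d(F)$. Each term is a multiple of $W_\phi(\gamma^vg)$, where $\gamma^v$ is the part of $\gamma$ away from $v$.
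\end{proof}

\section{The Integral}\label{theintegral}

Let $d\geq3$ and $Q=ZP_d$. A section is a $K$-finite genuine automorphic form $f_s$ on $Z^n(\A)C_d(\A)Q(F)\bs\tG_d(\A)$ such that, for every $g$, the function
$$f_s[g](h)=|\det h|^{-s}f_s(\diag(h,1)g)$$
lies in $\Theta_{d-1}$. We let $s$ vary with $f_s[k]$ fixed for $k\in K$, and put $E(g,s,f_s)=\sum f_s(\gamma g)$, summed over $Q(F)\bs GL_d(F)$. The sections unramified outside $S$ are the $K$-finite sections of a bundle with fibre $\Theta_{d-1}^S$ over the compact space of last rows
$$\mathcal Y_d=\OO_S^\times F_S^{\times n}\bs\prod_{v\in S}(F_v^d-\{0\}).$$

When $d=mr$, the integral \eqref{integral} converges away from the poles of $E$, since $\varphi$ decreases rapidly and $Z^n(\A)Z(F)\bs Z(\A)$ is compact. Our sections involve several central characters, but only the one inverse to that of $\pi$ contributes. Allowing all of them therefore does not enlarge the set of integrals.

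We now find the poles of $E$ with $\re(s)\geq1/2$. Put $z=nd(s-\kappa)$, so that this region is $\re(z)\geq d/2$. The constant term of $|\det|^{\kappa-s}f_s$ along $B_d$ transforms under $T_d^n(\A)$ by $\delta^\kappa(t)|t_d|^{-z/n}$. The series $E$ is concentrated on $B_d$, so it has the same poles as $E_{B_d}$ \cite[I.4.10]{MW}. This constant term is a sum of $d$ intertwining operators, indexed by $0\leq j<d$. The $j$-th is a product of rank one operators with parameters $z-1,\dots,z-j$. By the Gindikin-Karpelevich formula it equals
\begin{equation}\label{gk}
\frac{\zeta^S(z-j)}{\zeta^S(z)}\prod_{v\in S}M_{j,v}(z).
\end{equation}
The local operators are holomorphic if $2\re(z)\notin\mathbb Z$, and also if $\re(z)>j$. So a pole in our region lies on a line $\re(z)=d'/2$ with $d'\geq d$ an integer. The case $d'=d$ does not occur, since Eisenstein series induced from the discrete spectrum are holomorphic on the unitary axis \cite[VI.2.1]{MW}.

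For $d'>d$ we compare $E$ with an Eisenstein series on $\tG_{d'}$, for which this line is the unitary axis. Define $s'$ by $z=nd'(s'-\kappa)$, and let $E'=|\det|^{\kappa-s'}E(\cdot,s',f'_{s'})$. The parabolic subgroup $Q'$ of type $(d'-d,d)$ has two orbits on projective space, so $E'_{Q'}=A+A'$. The closed orbit gives
$$(\delta_{Q'}^{-\kappa}A)(\diag(I,g))=|\det g|^{\kappa-s}E(g,s,f_s).$$
Here $f_s$ is obtained by restricting $f'_{s'}$ to the closed subspace $\mathcal Y_d$ of $\mathcal Y_{d'}$ and applying the constant term map $\Theta_{d'-1}^S\to\Theta_{d-1}^S$ to the fibres. That map is onto for large $S$, so every $f_s$ arises in this way.

Let $b\in\A^{\times n}$. Under left translation by $\diag(I,bI_d)$, the function $\delta_{Q'}^{-\kappa}A$ is multiplied by $|b|^{-z/n}$. In the term $A'$ from the open orbit, this element is conjugated to $\diag(I,bI_d,1)$, and a change of variables contributes $|b|^{-d}$. So $\delta_{Q'}^{-\kappa}A'$ is multiplied by $|b|^{2\kappa d-d}=|b|^{-d/n}$. Since $E'$ is holomorphic on $\re(z)=d'/2$, so is
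$$\bigl(|b|^{-z/n}-|b|^{-d/n}\bigr)\,E(g,s,f_s)$$
for every $b$. This leaves only a simple pole at $z=d$, that is, at $s=\frac{n+1}{2n}$. At that point only the term $j=d-1$ of \eqref{gk} is singular, and it transforms by $\delta^\kappa$. The last paragraph of the proof of Lemma~\ref{recognize} then applies to the residue. We have proved the following, which gives Part~2 of Theorem~\ref{other}.

\begin{proposition}\label{poles}
In $\re(s)\geq1/2$, the series $E(g,s,f_s)$ is holomorphic except for a possible simple pole at $s=\frac{n+1}{2n}$. The residue lies in $\Theta_d$.
\end{proposition}

\section{Unfolding}\label{unfolding}

Let $d=mr$ and let $\re(s)$ be large. Put $R=U\Delta(GL_m)$, and extend $\varphi$ and $W_\varphi$ to $\tilde R(\A)$ by letting $U$ act by $\overline{\psi_U}$.

The cosets in $Q(F)\bs GL_{mr}(F)$ are the lines spanned by row vectors $\xi=(\xi_1,\dots,\xi_r)$ with $\xi_j\in F^m$. Their $R(F)$-orbits are determined by the first index $j$ with $\xi_j\neq0$. The stabilizer of $\xi$ has unipotent radical $C_\xi=\{1+x\xi\}$, where $x$ runs over the columns with $\xi x=0$. Taking $x$ supported in block $j-1$, we see that
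\begin{equation}\label{negligible}
\text{if $\xi\neq0$ and $\xi_1=0$, then $\psi_U$ is nontrivial on $U\cap C_\xi$.}
\end{equation}
So only the orbit of $\xi^0=(e_m,0,\dots,0)$ contributes to \eqref{integral}.

Conjugating $R$ by a permutation matrix only replaces the data by translates. We therefore list the coordinates in any convenient order, and here we put the coordinate of $\xi^0$ last. Give $U\Delta(N_m)$ the product of $\psi_U$ and the generic character of $N_m$. Let $V$ be the stabilizer of $\xi^0$ in this group, and let $X\subset U$ be the product of the root subgroups in the row of $\xi^0$. Then $U\Delta(N_m)=VX$. The group $V\subset P_{mr}$ projects isomorphically to a subgroup of $GL_{mr-1}$, which we also call $V$.

The stabilizer of the line $F\xi^0$ in $R$ is $(V\cap U)\Delta(ZP_m)$. We unfold, and insert the expansion of $\varphi$ over $N_m(F)\bs P_m(F)$. This gives
\begin{equation}\label{unfolded}
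I(\varphi,s,f_s)=\int_{Z^n(\A)Z(F)V(\A)\bs R(\A)}W_\varphi(h)\,f_s^V(h)\,dh.
\end{equation}
The integral converges absolutely. Indeed, for $p\in P_m(\A)$ the function $W_\varphi(p)$ is bounded by a gauge, while $\int_{X(\A)}|f_s^V(x\Delta(p))|\,dx$ is at most $|\det p|^{r\re(s)}$ times a function of moderate growth whose exponent is independent of $s$. Both bounds are locally uniform under right translation.

Suppose that the data are unramified outside $S$. For $\theta\in\Theta_{mr-1}^S$, regard $\theta$ as a function on $\tilde P_{mr}(\A)$. Define $\theta^\circ$ on $\tilde P_{mr}(\A)\tG_{mr}(\A^S)$ by $\theta^\circ(pk)=\theta(p)$ for $p\in\tilde P_{mr}(\A)$ and $k\in K^S$, and by zero elsewhere. Thus $\theta^\circ$ is supported on the matrices whose last row is primitive outside $S$. Put
\begin{equation}\label{series}
D(s,\varphi,\theta)=\int_{N_m(\A^S)\bs GL_m(\A^S)}\int_{X(\A^S)}
W_\varphi(g)\,(\theta^\circ)^V(x\Delta(g))\,\overline{\psi_U}(x)\,|\det g|^{rs}\,dx\,dg.
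\end{equation}
Since $\OO_S$ is principal, every $h\in R(\A)$ has a multiple by $Z(F)$ whose last row is primitive outside $S$, and this multiple is unique up to $Z(\OO_S)$. With the measure suitably normalized, \eqref{unfolded} becomes
\begin{equation}\label{Sintegral}
I(\varphi,s,f_s)=\int_{Z^n(F_S)Z(\OO_S)V(F_S)\bs R(F_S)}D(s,h\varphi,f_s[h])\,dh.
\end{equation}

At each place outside $S$, the integrand of \eqref{series} is supported on $g\in N_m\varpi^\lambda K_v$ with $\lambda_1\geq\dots\geq\lambda_m\geq0$. Collecting terms by the ideal $\mathfrak a$ generated by $\det g$, we get a Dirichlet series
$$D(s,\varphi,\theta)=\sum_{\mathfrak a\subset\OO_S}b(\mathfrak a)\,N\mathfrak a^{-rs},\qquad b(1)=W_\varphi(1)\,\theta^V(1).$$
This is the series that the integral represents. Let $D_v$ be its subseries over the powers of $\pp$, and let $I_S(\varphi,s,f_s)$ be the integral \eqref{Sintegral} with $b(1)$ in place of $D$. Equivalently, $I_S$ is the part of \eqref{unfolded} taken over the image of $R(F_S)(R\cap K^S)$. It follows that $I_{S\cup\{v\}}$ is \eqref{Sintegral} with $D_v$ in place of $D$.

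We call the integral \emph{Eulerian} if there are functions $L_v(s)$, whose product converges and is nonzero for large $\re(s)$, such that $I=I_S\prod_{v\notin S}L_v(s)$ for all large $S$ and all data unramified outside $S$.

The series can be recovered from the integral. Fix $s$, and let $\Lambda(\varphi,\theta)$ be a linear combination of $D$, $D_v$ and $b(1)$. Suppose that \eqref{Sintegral}, with $\Lambda$ in place of $D$, vanishes for all data. We may multiply $f_s$ by any $K$-finite function on $\mathcal Y_{mr}$. Hence the integral over the fibre above $\xi^0$ vanishes:
$$\int_{N_m(F_S)\bs P_m(F_S)}\Lambda(p\varphi,f_s[\Delta(p)])\,dp=0,$$
where $dp$ is a relatively invariant measure. Convolving $\varphi$ with a Schwartz function on $C_m(F_S)$ multiplies the integrand by an arbitrary Schwartz function of row $m-1$ of $p$. So the corresponding integral over $N_{m-1}\bs P_{m-1}$ vanishes for all $\varphi$. Repeating this, we reach $\Lambda(\varphi,f_s[1])=0$. By Lemma~\ref{irreducible} and continuity, $\Lambda=0$.

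In particular, $I$ is not identically zero if $b(1)\neq0$ for some data, and an integral that vanishes identically is trivially Eulerian.

If $I$ is Eulerian, then $I_{S\cup\{v\}}=L_vI_S$, and so $D_v=L_v\,b(1)$. Choose $\eta$ of order $n$, unramified at $v$, with $\eta(\varpi)$ of order $n$. For instance, take $\eta=(a,\cdot)$, where $a\in F^\times$ reduces to a generator of $(\OO_v/\pp)^\times$. Twisting $\theta$ by $\eta$ multiplies $b(\pp^j)$ by $\eta(\varpi)^{rj}$. Since $D_v=L_v\,b(1)$ holds both before and after the twist, we obtain the following test.

\begin{proposition}\label{test}
Suppose that the integral is Eulerian. Then for almost all $v$, and all $K_v$-fixed $\varphi$ and $\theta$, we have $b(\pp^j)=0$ whenever $n\nmid rj$.
\end{proposition}

\section{Descent}\label{thedescent}

We use root exchange in the following form. Let $\phi$ be a smooth function on a covering group containing $\tilde P_d(\A)$ that is left invariant under $P_d(F)$. Let $V'\subset P_d$ be a unipotent group with a character $\psi_{V'}$. Suppose that the characters of $C_d(F)\bs C_d(\A)$ that agree with $\psi_{V'}$ on $V'\cap C_d$ include the standard one, and that a subgroup $Y\subset V'$ permutes them simply transitively. Let $V_0\subset V'$ be the stabilizer of the standard character. Expanding along $C_d$ and combining the sum over $Y(F)$ with the integration, we get
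\begin{equation}\label{exchange}
\phi^{V'}(g)=\int_{Y(\A)}(\Phi\phi)^{V_0}(yg)\,\overline{\psi_{V'}}(y)\,dy.
\end{equation}
Locally, the same integral gives an isomorphism of the two twisted Jacquet modules, by Frobenius reciprocity \cite{BZ,GRS}. For us $Y$ is always a product of root subgroups in row $d-1$. We record three rules.
\begin{itemize}
\item[(R1)] Let $g_S=1$. Convolving $\phi$ with a Schwartz function on $C_d(F_S)$ multiplies the integrand of \eqref{exchange} by an arbitrary Schwartz function of $y_S$. Let $\phi$ range over a space stable under these convolutions and under $Y(F_S)$. Then a linear relation among values of $\phi^{V'}$ at such points $g$ holds for all $\phi$ if and only if it holds for the integrals over $Y(\A^S)$.
\item[(R2)] If $\phi$ is $K_v$-fixed, the integrand vanishes unless the standard character is trivial on $yg\,C_d(\OO_v)(yg)^{-1}$. Suppose that $g_v$ normalizes $Y$ and $C_d$ and fixes the standard character, and that $\psi_{V'}$ is trivial on $Y$. Then $g_v^{-1}y_vg_v$ must be integral, and the integration over $y_v$ contributes only a volume.
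\item[(R3)] Suppose that $\phi^{V'}(g)=0$ whenever $g_v=1$. If a rational element $\gamma$ preserves $V'$ and its character, then $\phi^{V'}(g)=0$ whenever $g_v=\gamma$. Hence the hypothesis also holds for any unipotent group $V''\supset V'$ whose character extends $\psi_{V'}$. This follows from weak approximation when $V'$ is normal in $V''$, and in general from a subnormal chain.
\end{itemize}

We apply \eqref{exchange} to $\DD_{m+1}$. Let $A_j$ denote the first $m$ coordinates of the $j$-th block and $c_j$ its last coordinate. List $c_1,\dots,c_r$ after all the others. Let $V'=U_{m+1}\Delta(N')$, where $N'$ is trivial, $C_{m+1}$ or $N_{m+1}$. We expand along the columns $c_r,c_{r-1},\dots,c_2$ in turn. When we reach column $c_j$, the entries missing from the group are those in the positions $(A_i,c_j)$ with $i\geq j$. We take for $Y$ the entries $(c_{j-1},A_i)$ with $i\geq j$, on which the character is trivial. Passing to $V_0$ deletes these entries, so that the next step applies.

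The effect of these $r-1$ steps is as follows. The function $\phi$ is replaced by $\Phi^{r-1}\phi$, which is invariant under $P_{mr+1}(F)$. The group $U_{m+1}$ is replaced by $U_m$, and $\Delta(C_{m+1})$ by the group of entries $(A_1,c_1)$, with the same character. For $g\in GL_m$, the element $\Delta(\diag(g,1))$ satisfies the conditions of (R2). The groups $Y$ consist of $r(r-1)/2$ rows of length $m$ in all, so moving this element across them produces the factor
\begin{equation}\label{jacobian}
|\det g|^{-r(r-1)/2}.
\end{equation}

Now let $n=r+1$. Let $\sigma$ be a smooth representation of $\tG_{(m+1)r}(F_v)$ satisfying (E1) and the vanishing in (E2), and write $\DD_{m+1}\sigma$ for its twisted Jacquet module along $U_{m+1}$. We compute $(\DD_{m+1}\sigma)_{C_{m+1}}$.

Following \cite{BZ}, view $\Phi^{r-1}\sigma$ as a sheaf on the space $F_v^{mr}$ of characters $\xi$ of $C_{mr+1}$. Taking coinvariants under the entries $(A_1,c_1)$ restricts the sheaf to the set $\xi_1=0$. If $\xi\neq0$, the fibre at $\xi$ is a conjugate of $\Phi^r\sigma$, and $C_\xi$ acts trivially on it because $\Phi^{r+1}\sigma=0$. By \eqref{negligible}, no $U_m$-orbit of such points supports the character $\psi_U$, so by \cite[\S6]{BZ} they contribute nothing. The fibre at $\xi=0$ is $|\det|^{r\kappa}\otimes\sigma^{[r]}$. We include the factor \eqref{jacobian}, and observe that $r^2\kappa-r(r-1)/2=\kappa$ when $n=r+1$. The result is an isomorphism of $\tH_m(F_v)$-modules
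\begin{equation}\label{tower}
(\DD_{m+1}\sigma)_{C_{m+1}}\cong|\det|^\kappa\otimes\DD_m(\sigma^{[r]}).
\end{equation}
The group $Z^n$ acts trivially on $\sigma$. So induction on $m$, using \eqref{tower}, shows that $T_m^n(F_v)$ acts by $\delta^\kappa$ on $(\DD_m\sigma)_{N_m}$ for every such representation $\sigma$ of $\tG_{mr}(F_v)$.

\begin{proof}[Proof of Theorem~\ref{descent}]
By block compatibility, the cocycle of $\tH_m$ is
$$\beta_m^{(0)}(g,g')^r\,(\det g,\det g')^{cr^2+r(r-1)/2}.$$
As $r\equiv-1\bmod n$, this is the inverse of $\beta_m^{(c')}$ with $c'=-c-r(r-1)/2$. The local computation and Lemma~\ref{recognize} now show that $\DD_m\Theta_{mr}\subset\overline\Theta_m$.

The image is nonzero. For $m=1$ this says that $\Theta_r$ is generic. If $\DD_{m+1}$ vanished on $\Theta_{(m+1)r}$, then the steps above with (R1) and (R3) would give $\DD_m(\phi^{[r]})=0$ for all $\phi$. The functions $\phi^{[r]}$ are dense in $\Theta_{mr}$, so induction excludes this.

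Finally, $\DD_m$ turns the twist by $\eta$ into the twist by $\eta^r=\eta^{-1}$. It is therefore onto by Lemma~\ref{irreducible}, and it is nonzero on every summand. Since $r$ is prime to $n$, the map $\Delta$ identifies the centers of $\tH_m$ and $\tG_{mr}$. Hence summands go onto summands.
\end{proof}

\section{Analysis of $D(s,\varphi,\theta)$ when $n=r+1$}\label{critical}

In this section $n=r+1$. By Proposition~\ref{poles} and Theorem~\ref{descent}, the residue of \eqref{integral} at $s=\frac{n+1}{2n}$ is the inner product of $\varphi$ with a theta function, which is zero. So the integral is holomorphic for $\re(s)\geq1/2$.

Let $\phi\in\Theta^S_{(m+1)r}$ and $g\in\tH_m(\A^S)$. We compute $W_{\DD_{m+1}\phi}(\diag(g,1))$ by the steps of Section~\ref{thedescent}, with $N'=N_{m+1}$, and then take one more step along the column $c_1$. The characters of that column that extend the given character on $(A_1,c_1)$ are the $\xi$ with $\xi_1=e_m$. They are permuted simply transitively by $X$, and the stabilizer of $\xi^0$ in $U_m\Delta(N_m)$ is $V$. These are the groups that appeared in the unfolding. Let $\phi_0$ be the restriction of $\Phi^r\phi$ to $\tG_{mr}(\A)$. By (R1), (R2) and \eqref{jacobian}, as $\phi$ varies, the two families of functions of $g$
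\begin{equation}\label{families}
W_{\DD_{m+1}\phi}(\diag(g,1))\quad\text{and}\quad
|\det g|^{-r(r-1)/2}\int_{X(\A^S)}\phi_0^V(x\Delta(g))\,\overline{\psi_U}(x)\,dx
\end{equation}
satisfy the same linear relations among their values.

The space $\overline\Theta{}^S_{m+1}$ is a finite sum of irreducible representations over $F_S$, and each has a finite-dimensional space of continuous Whittaker functionals. So the functions $W_\vartheta(\diag(g,1))$, for $\vartheta\in\overline\Theta{}^S_{m+1}$, form a finite-dimensional space. By Theorem~\ref{descent} this space is the first family in \eqref{families}. A finite-dimensional space of functions is determined by the linear relations among their values. Hence the two families are equal.

It remains to compute $\phi_0$. Put $\theta=\phi^{[n]}$, and recall that every $K$-finite vector of $\Theta^S_{mr-1}$ has this form. By (E2), $\phi_0$ is left invariant under $C_{mr}(\A)$. For $t\in\A^{S\times}$, the value $\phi_0(\diag(h,t))$ is therefore obtained by taking the constant term of $\phi$ of type $(mr-1,n)$, and then the Whittaker coefficient in the second block at $\diag(t,I_r)$. On that block the constant term is a theta function multiplied by $\delta_Q^\kappa$ and by a Hilbert symbol in the determinants, so (E3) applies with $d=n$. It shows that $\phi_0(\diag(h,t))=0$ unless $t$ is a unit times $b^n$ with $b$ integral, and that
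$$\phi_0(\diag(h,b^n))=|\det h|^{n\kappa}\,|b|^{n\kappa(n-mr)}\,\theta(h).$$
Since $n\kappa=r/2$, the Iwasawa decomposition gives
\begin{equation}\label{mellin}
\phi_0(h)=|\det h|^{r/2}\sum_b|b|^{-nmr\kappa}\,\theta^\circ(b^{-n}h)
\end{equation}
on $\tilde P_{mr}(\A)\tG_{mr}(\A^S)$, where $b\in\A^{S\times}$ runs over generators of the nonzero ideals of $\OO_S$.

Substitute \eqref{mellin} in \eqref{families}, multiply by $W_\varphi(g)|\det g|^{r(s-1/2)}$, and integrate. The powers of $|\det g|$ combine to $|\det g|^{rs}$. After the change of variables $g\mapsto b^ng$, the sum over $b$ becomes $\sum_b|b|^{nmr(s-\kappa)}=\zeta^S(z)$, and what remains is \eqref{series}. The passage from $K$-finite to smooth $\theta$ follows from continuity and finite dimensionality. We have proved the following.

\begin{theorem}\label{convolution}
Let $n=r+1$. For each $\theta\in\Theta_{mr-1}^S$ there is a $\vartheta\in\overline\Theta{}^S_{m+1}$, and for each $\vartheta$ there is a $\theta$, such that $\theta^V(1)=W_\vartheta(1)$ and
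$$\zeta^S(z)\,D(s,\varphi,\theta)=\int_{N_m(\A^S)\bs GL_m(\A^S)}W_\varphi(g)\,
W_\vartheta\begin{pmatrix}g&\\&1\end{pmatrix}|\det g|^{r(s-1/2)}\,dg$$
for all $K^S$-fixed $\varphi$. The two sides have the same coefficient at every ideal.
\end{theorem}

We can now complete the proof of Theorem~\ref{main}. If $r<m$, then $m+1>n$ and $W_\vartheta=0$ by (E2). So $D=0$, and Part~1 follows from \eqref{Sintegral}.

Next let $r=m$. For $v\notin S$, let $\alpha_i$ be the value at $\varpi^{ne_i}$ of the normalized inducing character of $\pi_v$, and put $L(s,\pi_v)=\prod_i(1-\alpha_iq^{-s})^{-1}$. Bump and Friedberg \cite[Proposition 1.1]{BF} constructed a $K_v$-bi-invariant function that acts on the spherical vector of $\pi_v$ by $L(nu+\frac12,\pi_v)$, for $\re(u)$ large. Ginzburg \cite[Proposition 2 and Theorem 2]{Gi} proved their conjecture that, for $n=m+1$, its Whittaker transform is $W'(\diag(g,1))|\det g|^u$. Here $W'$ is the conjugate of the spherical Whittaker function of $\Theta_n$, with $W'(1)=1$. These functions are supported where $n$ divides the valuation of the determinant. There the cocycle does not depend on the twisting parameter, so the result holds for each of the covers. Consequently every spherical Whittaker function $W$ of $\pi_v$ satisfies
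$$\int_{N_m(F_v)\bs GL_m(F_v)}W(g)\,W'(\diag(g,1))\,|\det g|^u\,dg=W(1)\,L(nu+\tfrac12,\pi_v).$$
We apply this at one place after another, with $u=m(s-\frac12)$. Theorem~\ref{convolution} becomes
$$\zeta^S(z)\,D(s,\varphi,\theta)=W_\varphi(1)\,\theta^V(1)\,L^S(s_1,\pi).$$
Both $\pi$ and $\Theta_n$ are generic, so $W_\varphi(1)\theta^V(1)\neq0$ for some data. With \eqref{Sintegral}, this proves Part~2.

Finally let $r>m$, so that $n\geq m+2$, and suppose that the integral is Eulerian. Choose $\varphi$ with $W_\varphi(1)\neq0$, and $\vartheta\neq0$ in an irreducible summand of $\overline\Theta_{m+1}$. Take $S$ large and $v\notin S$. Since $\pp$ is principal in $\OO_S$, we may translate $\varphi$ by $Z(F_S)$ so that $W_\varphi(\varpi I_m)\neq0$. Put
$$\phi=\sum_\lambda\delta^{-1}(\varpi^\lambda)\,W_\varphi(\varpi^\lambda)\,\varpi^{(\lambda,0)}\vartheta,$$
summed over $\lambda_1\geq\dots\geq\lambda_m\geq0$ with $|\lambda|=m$. By Proposition~\ref{test}, $b(\pp^m)=0$ for all $K_v$-fixed $\theta$. The factor $\zeta^S(z)$ involves only $mn$-th powers of ideals. So Theorem~\ref{convolution}, applied to the translates of $\vartheta$, gives $W_\phi(g)=0$ whenever $g_v=1$.

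On the other hand, for $\lambda=(1,\dots,1)$ the integers attached to $(\lambda,0)$ in (E3) are $m+1,\dots,2,0$. They are distinct and less than $n$. Any other $\lambda$ in the sum gives a different set of nonnegative integers with the same total, and so gives different residues modulo $n$. By (E3), $[\phi]\neq0$. This contradicts Lemma~\ref{localglobal}, and Theorem~\ref{main} is proved.

\section{Analysis of $D(s,\varphi,\theta)$ when $n\neq r+1$}\label{noncritical}

Here we use the mirror image of \eqref{exchange}, in which one expands along the first row and $Y$ lies in the second column. Let $a_j$ and $b_j$ be the coordinates $m-1$ and $m$ of the $j$-th block. The coordinate $b_1$ is absent from $GL_{mr-1}$. Let $V'\subset V$ be generated by $V\cap U$ and the root subgroup $(m-1,m)$ of $\Delta(N_m)$.

List $a_1,\dots,a_r,b_r$ first, and expand $\theta^{V'}$ along the rows $a_1,\dots,a_{r-1}$ in turn. In row $a_j$, the missing entries are in the columns of the first $j$ blocks other than $a_1,\dots,a_j$. The entries of column $a_{j+1}$ in the corresponding rows form the group $Y$. After these steps the group contains the root subgroup $(a_r,b_r)$, with a nontrivial character. So only nontrivial characters occur in the expansion along row $a_r$. Each term then involves the mirror image of $\Phi^r\theta$, which vanishes by (E2) if $n\leq r$. In that case $\theta^{V'}=0$ and so $\theta^V=0$. This proves Part~1 of Theorem~\ref{other}.

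From now on let $m=2$ and $n\geq r+2$, so that $V'=V$. Put $t=\diag(\varpi,1)$, and let $t'\in GL_{2r-1}(F_v)$ be the diagonal matrix with $\varpi$ at $a_1,\dots,a_r$ and $1$ elsewhere. By \eqref{series}, $b(\pp)$ is a nonzero constant times
\begin{equation}\label{primecoefficient}
W_\varphi(t)\,\theta^V(t').
\end{equation}
We show that for almost all $v$ each factor is nonzero for some $K_v$-fixed vector.

Suppose that $\theta^V(t')=0$ for all $K_v$-fixed $\theta$. The element $t'$ satisfies the conditions of (R2) in the first $r-1$ steps. We take one more step along row $a_r$. Now $Y$ consists of the entries $(b_i,b_r)$ with $2\leq i<r$, and the support condition in (R2) puts these entries in $\pp^{-1}$. By (R1) and (R3),
\begin{equation}\label{semi}
\sum_{y\in(\pp^{-1}/\OO_v)^{r-2}}\overline{\psi_V}(y)\,\theta^{\rm sw}(\gamma_v\,y\,t')=0.
\end{equation}
Here $\theta^{\rm sw}$ is the semi-Whittaker coefficient of type $(r+1,r-2)$, and $\gamma=\diag(aI_{r+1},I_{r-2})$ for any $a\in F^\times$ that is a unit at $v$.

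If $y\neq0$, the Levi part of $yt'$ in the Iwasawa decomposition is $\diag(\varpi I_{r+1},h)$, where $\det h$ has valuation $-1$. If $y=0$, it is $t'=\diag(\varpi I_r,1,I_{r-2})$. Move $\gamma_v$ to the right using \eqref{commutator}. The terms with $y\neq0$ all acquire one factor, which differs from that of the term $y=0$ by $(a,\varpi)_v^{-1}$. Varying $a$ in \eqref{semi}, we get $\theta^{\rm sw}(t')=0$.

Thus the Whittaker coefficient of $\theta^{[r-2]}\in\Theta_{r+1}$ vanishes at every $g$ with $g_v=\diag(\varpi I_r,1)$. For almost all $v$ we can choose $\theta$ with $\theta^{[r-2]}\neq0$. The residues $r+1,\dots,2,0$ are distinct modulo $n$, so (E3) and Lemma~\ref{localglobal} give a contradiction. This deals with the second factor of \eqref{primecoefficient}.

For the first factor, let $u$ be a spherical vector of $\pi_v$. By Lemma~\ref{localglobal} it suffices to show that $[tu]\neq0$. Suppose that $[tu]=0$. Write $\nu(x)=\left(\begin{smallmatrix}1&x\\&1\end{smallmatrix}\right)$, and let $e_K$ be the projection to the $K_v$-fixed vectors. The integral of $\psi(x)\nu(x)tu$ over a large fractional ideal is zero. Applying $e_Kt^{-1}$, we get
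$$\int_{\pp^{-j}}\psi(\varpi x)\,e_K\nu(x)u\,dx=0\qquad\text{for large }j.$$
The vector $e_K\nu(x)u$ depends only on $|x|$. If $|x|=q^i>1$, then $\nu(x)$ lies in the double coset of $\diag(\varpi^i,\varpi^{-i})$. For a unit $\epsilon$, this matrix has commutator $(\epsilon,\varpi)^{\pm ri}$ with $\diag(\epsilon,1)$. Hence $e_K\nu(x)u=0$ unless $n\mid ri$, and in particular when $i=1$. The integral of $\psi(\varpi x)$ over $|x|=q^i$ is $-q$ for $i=2$ and zero for $i\geq3$. Therefore
\begin{equation}\label{hecke}
u=q\,e_K\nu(\varpi^{-2})u.
\end{equation}
This is impossible unless $n\mid2r$, that is, unless $n=2r$.

If $n=2r$, then $\tH_2$ restricts to the double cover of $SL_2$. Let $\alpha$ be the value of the normalized inducing character of $\pi_v$ at $\diag(\varpi^2,\varpi^{-2})$. The double coset of this element contains $q^4+q^3$ single cosets. Of these, $q^4$, $q^2-q$ and $1$ have torus part $\diag(\varpi^i,\varpi^{-i})$ with $i=2$, $0$ and $-2$ respectively, and the contributions with $i=\pm1$ cancel. So \eqref{hecke} reads
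$$q^4+q^3=q\,(q^2\alpha+q^2-q+q^2\alpha^{-1}),$$
which gives $\alpha=q^{\pm1}$. Thus the restriction of $\pi_v$ to the cover of $SL_2(F_v)$ is a sum of even Weil representations.

Restrict the forms in $\pi$ to the double cover of $SL_2(\A)$ and project to an irreducible cuspidal representation $\pi'$. By Waldspurger \cite{Wa}, $\pi'$ either has a cuspidal Shimura lift or is generated by elementary theta series. The first case is excluded, because the lift would be one-dimensional at $v$. In the second case cuspidality forces some component $\pi'_w$ to be an odd Weil representation. Let $\omega\in F$ be a primitive $2n$-th root of unity. The element $-I_2$ of $Z^n(F_w)$ is the $n$-th power of a lift of $\diag(\omega,\omega^{-1})$. Since $-1$ is a square, this lift acts in the Weil representation by $f(x)\mapsto\pm f(\omega x)$. Hence $-I_2$ acts on $\pi'_w$ by $-1$. This contradicts the triviality of $\pi$ on $Z^n(\A)$.

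We conclude that for almost all $v$ there are $K_v$-fixed data with $b(\pp)\neq0$. Since $n\nmid r$, Proposition~\ref{test} shows that the integral is not Eulerian. This completes the proof of Theorem~\ref{other}.

\begin{thebibliography}{99}

\bibitem{BLS} W. Banks, J. Levy and M. Sepanski, Block-compatible metaplectic cocycles, J. Reine Angew. Math. 507 (1999).

\bibitem{BZ} I. N. Bernstein and A. V. Zelevinsky, Representations of the group $GL(n,F)$, where $F$ is a local non-Archimedean field, Russian Math. Surveys 31 (1976).

\bibitem{BF} D. Bump and S. Friedberg, Metaplectic generating functions and Shimura integrals, Proc. Sympos. Pure Math. 66, Part 2, Amer. Math. Soc., 1999.

\bibitem{BG} D. Bump and D. Ginzburg, Symmetric square $L$-functions on $GL(r)$, Ann. of Math. 136 (1992).

\bibitem{BH} D. Bump and J. Hoffstein, On Shimura's correspondence, Duke Math. J. 55 (1987).

\bibitem{Cai} Y. Cai, Fourier coefficients for theta representations on covers of general linear groups, Trans. Amer. Math. Soc. 371 (2019); arXiv:1602.06614.

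\bibitem{FG} S. Friedberg and D. Ginzburg, Metaplectic theta functions and global integrals, J. Number Theory 146 (2015); arXiv:1403.3929.

\bibitem{FG2} S. Friedberg and D. Ginzburg, Criteria for the existence of cuspidal theta representations, Res. Number Theory 2 (2016); arXiv:1507.07413.

\bibitem{Gao} F. Gao, Distinguished theta representations for certain covering groups, Pacific J. Math. 290 (2017); arXiv:1602.01880.

\bibitem{Gi} D. Ginzburg, Generating functions on covering groups, Compos. Math. 154 (2018); numbering as in arXiv:1603.05784.

\bibitem{GRS} D. Ginzburg, S. Rallis and D. Soudry, The Descent Map from Automorphic Representations of $GL(n)$ to Classical Groups, World Scientific, 2011.

\bibitem{KP} D. Kazhdan and S. J. Patterson, Metaplectic forms, Publ. Math. IH\'ES 59 (1984).

\bibitem{MW} C. M\oe glin and J.-L. Waldspurger, Spectral Decomposition and Eisenstein Series, Cambridge Tracts in Math. 113, 1995.

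\bibitem{PSR} I. Piatetski-Shapiro and S. Rallis, A new way to get Euler products, J. Reine Angew. Math. 392 (1988).

\bibitem{Ta} S. Takeda, On a certain metaplectic Eisenstein series and the twisted symmetric square $L$-function, Math. Z. 281 (2015); arXiv:1506.04791.

\bibitem{Wa} J.-L. Waldspurger, Correspondance de Shimura, J. Math. Pures Appl. 59 (1980); Correspondances de Shimura et quaternions, Forum Math. 3 (1991).

\end{thebibliography}

\end{document}
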